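\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[in]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\al}{\bm{\alpha}}
\newcommand{\bt}{\bm{\beta}}
\newcommand{\gm}{\bm{\gamma}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ntn}{Notation}

\begin{document}
\title{On the number of distinct values of the ordered factorization function}
\author{Claude}
\date{Autonomous unpublished manuscript}

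\begin{abstract}
Let $g(n)$ count the ordered factorizations of $n$ into factors larger than $1$. We prove that $g$ takes
$\exp\left(\frac{2\pi}{\sqrt3}\sqrt{\frac{\log x}{\log\log x}}\,(1+o(1))\right)$
distinct values up to $x$. This establishes, with the exact constant, the ordered analogue of a conjecture of Balasubramanian and Srivastav. The main point is the lower bound, which is obtained by recovering the exponents of $n$ from the binary digits of $g(n)$.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $n>1$, let $g(n)$ be the number of ways of writing $n$ as a product of integers larger than $1$, where the order of the factors matters. Thus $g(18)=8$, the factorizations being
$$18,\quad 2\cdot9,\quad 9\cdot2,\quad 3\cdot6,\quad 6\cdot3,\quad 2\cdot3\cdot3,\quad 3\cdot2\cdot3,\quad 3\cdot3\cdot2.$$
Ignoring the order gives Oppenheim's function $f(n)$. The functions $g$ and $f$ are related in the same way as compositions and partitions.

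The size of $g$ is well understood. Let $\rho>1$ be defined by $\zeta(\rho)=2$. Kalm\'ar \cite{Ka} showed that
\begin{equation}
\sum_{1<n\le x}g(n)\sim-\frac{x^{\rho}}{\rho\,\zeta'(\rho)},
\end{equation}
and Klazar and Luca \cite{KL} showed that the maximal order of $g(n)$ is
\begin{equation}
n^{\rho}\exp\left(-(\log n)^{1/\rho+o(1)}\right).
\end{equation}
Much less is known about the sets of values of the two functions.

\begin{defn}
For $x\ge1$, put
$$\F(x)=\{f(n): n>1,\ f(n)\le x\},\qquad \G(x)=\{g(n): n>1,\ g(n)\le x\}.$$
\end{defn}

Canfield, Erd\H{o}s and Pomerance \cite{CEP} announced that $\#\F(x)=x^{o(1)}$. A proof was given by Luca, Mukhopadhyay and Srinivas \cite{LMS}, and Balasubramanian and Luca \cite{BL} lowered the bound to $\exp(9(\log x)^{2/3})$. Balasubramanian and Srivastav \cite{BS} then obtained
\begin{equation}\label{BSbound}
\log\#\F(x)\le\left(2\pi\sqrt{2/3}+o(1)\right)\sqrt{\frac{\log x}{\log\log x}},
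\end{equation}
and conjectured that this is the true order of magnitude. As they explain, there are enough patterns of exponents available. The difficulty is to prove that different patterns give different values.

The same difficulty arises for $g$, whose set of values was considered by Klazar and Luca \cite[Section 5]{KL}. Their inequality $g(n)\ge2^{\Omega(n)-1}$ gives
\begin{equation}
\log\#\G(x)\ll\sqrt{\log x}.
\end{equation}
We know of no earlier lower bound for $\log\#\G(x)$ that grows like a power of $\log x$. Here we find an asymptotic formula.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that, as $x\to\infty$,
$$\#\G(x)=\exp\left(\frac{2\pi}{\sqrt3}\sqrt{\frac{\log x}{\log\log x}}\left(1+O\left(\frac1{(\log\log x)^{c}}\right)\right)\right).$$
\end{thm}

The upper bound is proved by counting patterns of exponents. So the theorem also says that coincidences among the values of $g$ have no effect on the main term of $\log\#\G(x)$. We do not prove the conjecture of \cite{BS} for $f$ itself. The last section explains where the order of the factors is used.

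\section{Outline of the proof}

If $n=p_1^{\alpha_1}\cdots p_r^{\alpha_r}$ with distinct primes $p_i$, then $g(n)$ depends only on the partition $\al=(\alpha_1,\dots,\alpha_r)$. We denote it by $g(\al)$.

\begin{ntn}
We write $|\al|$ for the sum of the parts of $\al$, and $e_i(\al)$ for the number of parts that are at least $i$. The partition $\al\cup\gm$ consists of the parts of $\al$ together with those of $\gm$. The letters $c,c_1,c_2$ denote positive absolute constants, and $c$ may change from one occurrence to the next. The letter $p$ denotes a prime.
\end{ntn}

\begin{lem}\label{size}
If $\al$ has $r$ parts, then
$$\max\left(2^{|\al|-1},\ \frac{|\al|!}{\alpha_1!\cdots\alpha_r!}\right)\le g(\al)\le(2r)^{|\al|}.$$
\end{lem}

\begin{proof}
The multinomial coefficient counts the arrangements of the prime factors of $n$ in a row, and each arrangement is an ordered factorization. An arrangement can be cut into consecutive blocks in $2^{|\al|-1}$ ways, which give distinct factorizations. Every factorization is obtained by cutting one of the at most $r^{|\al|}$ arrangements.
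\end{proof}

We first prove the upper bound in Theorem \ref{main}. As in \cite{BS}, large and small exponents are counted separately. Put $\lambda=\log x$ and $\Delta=\sqrt\lambda(\log\lambda)^2$, and suppose that $g(\al)\le x$. By Lemma \ref{size}, $|\al|\le2\lambda$. Hence at most $2\lambda/\Delta$ parts exceed $\Delta$, and these can be chosen in $\exp(O(\sqrt\lambda/\log\lambda))$ ways.

Let $m$ be the sum of the remaining parts. Lemma \ref{size} gives $x\ge m!/\Delta^m\ge(m/e\Delta)^m$, and so
$$m\le\frac{2\lambda}{\log\lambda}\left(1+O\left(\frac{\log\log\lambda}{\log\lambda}\right)\right).$$
There are at most $\exp(\pi\sqrt{2m/3})$ partitions of $m$. Summing over $m$, we get
\begin{equation}\label{upper}
\log\#\G(x)\le\log\#\{\al:g(\al)\le x\}\le\frac{2\pi}{\sqrt3}\sqrt{\frac{\lambda}{\log\lambda}}\left(1+O\left((\log\lambda)^{-1/2}\right)\right).
\end{equation}

For the lower bound we use partitions that stay close to the limit shape of a random partition (see \cite{Ve}).

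\begin{defn}\label{family}
For a large real number $K$, let
$$\cL=\log K,\qquad w=\lfloor\cL^{1/100}\rfloor,\qquad A=\lfloor K\log w\rfloor,\qquad \phi(u)=\frac1{e^u-1}.$$
For each integer $s$ with $K/w\le sw\le A$, put $r_s=\lfloor w\phi(sw/K)\rfloor$. Let $\cA$ be the set of partitions having exactly $r_s$ parts in $((s-1)w,sw]$ for each such $s$, and no other parts.
\end{defn}

\begin{lem}\label{shape}
The set $\cA$ has the following properties.
\begin{itemize}
\item[(a)] Each $\al\in\cA$ has $O(K\log\cL)$ parts, all at most $A$, and $|\al|\le\pi^2K^2/6$.
\item[(b)] If $\al,\bt\in\cA$, then $|e_i(\al)-e_i(\bt)|\le w^2$ for all $i$.
\item[(c)] $\log\#\cA\ge\frac{\pi^2}3K-O(K(\log w)^2/w)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\phi(u)\le1/u$, we have $r_s\le K/s\le w^2$. This gives (b) and the bound for the number of parts. Since $u\phi(u)$ is decreasing,
$$|\al|\le\sum_s sw\cdot w\phi(sw/K)\le K^2\int_0^\infty u\phi(u)\,du=\frac{\pi^2K^2}6.$$

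For (c), let $\Theta(y)=(1+y)\log(1+y)-y\log y$. By Stirling's formula and the concavity of $\Theta$,
$$\log\binom{r_s+w-1}{r_s}=w\,\Theta(r_s/w)+O(\log w)=w\,\Theta(\phi(sw/K))+O(\log w).$$
There are $O(K(\log w)/w)$ values of $s$. The function $\Theta(\phi(u))=u\phi(u)-\log(1-e^{-u})$ is decreasing. Its integral over $(0,\infty)$ is $\pi^2/3$, and the part outside $[2/w,\log w]$ contributes $O((\log w)/w)$. Summing over $s$ proves (c).
\end{proof}

Our main task is to show that a small fixed set of additional exponents separates the members of $\cA$ almost completely.

\begin{prop}\label{key}
For all large $K$, there is a partition $\gm$ with at most $K\cL$ parts and with $|\gm|\ll K^2\cL^{-1/40}$, such that
$$\log\#\{g(\al\cup\gm):\al\in\cA\}\ge\log\#\cA-O(K\cL^{-c}).$$
\end{prop}

Let us deduce Theorem \ref{main}. Given a large $x$, define $K$ by
$$\log x=\frac{\pi^2}6K^2\cL\left(1+\cL^{-1/50}\right).$$
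For $\al\in\cA$, Lemmas \ref{size} and \ref{shape}(a) give
$$\log g(\al\cup\gm)\le\frac{\pi^2}6K^2\left(1+O(\cL^{-1/40})\right)\left(\cL+O(\log\cL)\right)\le\log x.$$
Hence $\log\#\G(x)\ge\frac{\pi^2}3K(1-O(\cL^{-c}))$, by Proposition \ref{key} and Lemma \ref{shape}(c). Also $\cL=\frac12\log\log x+O(\log\cL)$, so that
$$K=\frac{\sqrt{12}}\pi\sqrt{\frac{\log x}{\log\log x}}\left(1+O(\cL^{-1/50})\right).$$
Together with (\ref{upper}), this gives Theorem \ref{main}.

Proposition \ref{key} is proved as follows. We expand $g(\al\cup\gm)$ in a $2$-adic series whose terms are products of binomial coefficients. Some parts of $\gm$ make all but about $\cL^{6/5}$ terms negligible. The prime factorizations of the surviving terms nearly determine $\al$, so the problem is to recover these terms from their sum. Their binary expansions overlap, but each has only $K\cL^{-1+o(1)}$ digits that are hard to predict from the preceding ones. Other parts of $\gm$ shift the expansions so that these digits rarely meet.

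\section{Preliminary lemmas}

\subsection{A 2-adic series for $g$}
For a partition $\al$ and an integer $k\ge1$, put
$$\Pi_{\al}(k)=\prod_{i=1}^r\binom{k}{\alpha_i}.$$
The next identity is a $2$-adic counterpart of the classical formula $g(n)=\sum_k2^{-k-1}d_k(n)$, where $d_k$ is the $k$-fold divisor function. The polynomial identity in its proof goes back to MacMahon \cite{Mac}.

\begin{lem}\label{series}
In the ring $\Z_2$ of $2$-adic integers,
$$g(\al)=(-1)^{|\al|+1}\sum_{k\ge1}2^{k-1}\Pi_{\al}(k).$$
\end{lem}

\begin{proof}
Let $g_l$ count the ordered factorizations with exactly $l$ factors. For a positive integer $z$, counting the factorizations into $z$ factors, with $1$ allowed as a factor, gives
$$\prod_{i=1}^r\binom{z+\alpha_i-1}{\alpha_i}=\sum_{l=1}^{|\al|}g_l\binom zl.$$
This is therefore an identity of polynomials. At $z=-k$ it reads
$$(-1)^{|\al|}\Pi_{\al}(k)=\sum_l(-1)^lg_l\binom{k+l-1}l.$$
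Multiply by $2^{k-1}$ and sum over $k$, using $\sum_{k\ge1}2^{k-1}\binom{k+l-1}{l}=(1-2)^{-l-1}$ in $\Z_2$.
\end{proof}

\subsection{Binary digits of random products}
We write $\Ent$ for Shannon entropy, measured in bits. The following lemma rests on the growth of entropy under repeated convolution, examined one scale at a time. This principle is familiar from the work of Hochman \cite{Ho}.

\begin{lem}\label{digits}
Let $\rho_1,\dots,\rho_r$ be units of $\Z_2$, and let $(\epsilon_1,\dots,\epsilon_r)$ be any random integer vector with $|\epsilon_i|\le b$ for all $i$. Write
$$X=\prod_i\rho_i^{\epsilon_i}=\sum_{u\ge0}\xi_u2^u,\quad \xi_u\in\{0,1\},\qquad \sigma_u=\Ent(\xi_u\mid\xi_0,\dots,\xi_{u-1}).$$
For every integer $k\ge1$, at most $2r\log_2(2kb+1)$ indices $u$ satisfy $\sigma_u\ge k^{-1/2}$.
\end{lem}

\begin{proof}
Let $X^*$ be the product of $k$ independent copies $X^{(1)},\dots,X^{(k)}$ of $X$. It takes at most $(2kb+1)^r$ values. By the chain rule, it suffices to show that if $\sigma_u\ge k^{-1/2}$, then the $u$th digit of $X^*$ has entropy at least $1/2$ given the lower digits.

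Since $\xi_0=1$, we have $u\ge1$. Let $x_i\in[0,2^u)$ be the residue of $X^{(i)}$ modulo $2^u$. The $x_i$ are odd, so
$$X^*\equiv\prod_ix_i+2^u\sum_i\xi_u^{(i)}\pmod{2^{u+1}}.$$
The biases $\theta_i=\E\bigl((-1)^{\xi_u^{(i)}}\mid x_i\bigr)$ are independent and identically distributed. Given $x_1,\dots,x_k$, the $u$th digit of $X^*$ has bias $\pm\theta_1\cdots\theta_k$.

A bit of bias $\theta$ has entropy between $1-\theta^2$ and $\sqrt{1-\theta^2}$. The upper bound gives $\E\theta_1^2\le1-\sigma_u^2\le1-1/k$. By the lower bound, the $u$th digit of $X^*$ has entropy at least $1-(1-1/k)^k\ge1/2$ given $x_1,\dots,x_k$. These determine the lower digits of $X^*$, and the claim follows.
\end{proof}

\subsection{Character sums}
For the rest of this section, $q$ is a sufficiently large power of $2$, characters are taken modulo $q$, and $\ell=\log q$.

We need two results of the kind obtained by Gallagher \cite{Ga} and Iwaniec \cite{Iw}, which we quote from Banks and Shparlinski \cite[Sections 2.1 and 3.2]{BSh}. Let $\chi$ be a primitive character whose conductor $q_1$ is a sufficiently large power of $2$. Then
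\begin{itemize}
\item[(i)] $\sum_{n\le y}\chi(n)\ll y^{1-c(\log y/\log q_1)^2}$ for $y_0\le y\le q_1$, where $y_0$ is absolute;
\item[(ii)] if $\chi$ is not real, then $L(\sigma+it,\chi)\neq0$ for $\sigma>1-c(\log q_1)^{-2/3}(\log\log q_1)^{-1/3}$ and $|t|\le q_1$.
\end{itemize}
Put $\psi(y,\chi)=\sum_{n\le y}\Lambda(n)\chi(n)$. For every nonprincipal $\chi$ modulo $q$ and every fixed $D$, it follows that
\begin{equation}\label{facts}
\sum_{n\le y}\chi(n)\ll y^{1-c_1},\qquad \psi(y,\chi)\ll_Dy\ell^{-D}\qquad(q^{1/5}\le y\le q^2).
\end{equation}
Indeed, the first bound comes from (i) if the conductor is at least $y$, and from the P\'olya--Vinogradov inequality otherwise. For the second, use (ii) if the conductor exceeds $e^{\sqrt\ell}$, and the classical zero-free region otherwise. Real characters have conductor at most $8$, so there are no zeros with $\sigma\ge1-\ell^{-4/5}$ and $|t|\le e^{\sqrt\ell}$. The truncated explicit formula \cite[Chapter 19]{Da} now gives the bound.

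\begin{lem}\label{sparse}
There is an absolute constant $\delta>0$ with the following property. If $\cS$ is a set of at most $q^\delta$ nonprincipal characters and $q\le y\le q^{3/2}$, then for every fixed $D>0$,
$$\Bigl(\sum_{\chi\in\cS}|\psi(y,\chi)|^2\Bigr)^{1/2}\ll_Dy\ell^{-D}.$$
\end{lem}

\begin{proof}
Take $\delta=\min(c_1/5,1/100)$, and write $\|\cdot\|$ for the $\ell^2$ norm over $\chi\in\cS$. Let $q^{1/5}\le Z\le q^2$. The Hal\'asz--Montgomery inequality and (\ref{facts}) give, for any complex numbers $a_n$,
\begin{equation}\label{HM}
\Bigl\|\sum_{n\le Z}a_n\chi(n)\Bigr\|^2\le\sum_{n\le Z}|a_n|^2\cdot\max_{\chi\in\cS}\sum_{\chi'\in\cS}\Bigl|\sum_{n\le Z}\chi\overline{\chi'}(n)\Bigr|\ll Z\sum_{n\le Z}|a_n|^2.
\end{equation}

Apply Vaughan's identity with both parameters equal to $v=y^{1/5}$. By the P\'olya--Vinogradov inequality, the linear sums are $O(v^2q^{1/2}\ell^2)$, and hence
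$$\psi(y,\chi)=\sum_{v<m\le y/v}\Lambda(m)\chi(m)\sum_{v<n\le y/m}b_n\chi(n)+O(y^{9/10}\ell^2),\qquad|b_n|\le d_2(n).$$
The error term is acceptable, since $\delta\le1/100$.

Put $\eta=\ell^{-4D-20}$. Split the range of $m$ into $O(\ell/\eta)$ intervals $(M,M']$ with $M'\le(1+\eta)M$, and on each of them replace the condition $n\le y/m$ by $n\le y/M$. This changes the double sum by
$$\sum_{y<k\le(1+\eta)y}\kappa_k\chi(k),\qquad|\kappa_k|\le d_2(k)\log k.$$
By the Cauchy--Schwarz inequality and $\sum_{k\le2y}d_2(k)^4\ll y\ell^{15}$, we have $\sum|\kappa_k|^2\ll\eta^{1/2}y\ell^{10}$. By (\ref{HM}), the change has norm $O(y\eta^{1/4}\ell^5)=O(y\ell^{-D})$.

Each interval now contributes a product of two sums. Bound the sum over $m$ by (\ref{facts}), with $D'$ in place of $D$, and the sum over $n$ by (\ref{HM}). The product has norm $\ll M\ell^{-D'}\cdot(y/M)\ell^{3/2}$. Taking $D'$ large and adding over the intervals proves the lemma.
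\end{proof}

\begin{lem}\label{mean}
Let $q\le N\le q^2$ and $1\le M\le\ell^{O(1)}$. Suppose that $b_m\ll1$, and that $b_m=0$ unless $m\asymp M$. Then, for $Y\ge1$,
$$\sum_\chi\int_{-Y}^Y\Bigl|\sum_m\frac{b_m\chi(m)}{m^{1+it}}\sum_{N<p\le16N}\frac{\chi(p)}{p^{1+it}}\Bigr|^2dt\ll\frac{qY}{MN\ell}+\frac{(\log\ell)^2}{\ell^2}.$$
\end{lem}

\begin{proof}
Insert the weight $(Y\sin(t/Y)/t)^2$, extend the integral to the real line, and use the orthogonality of characters. The left side is then $\ll qY(MN)^{-2}$ times the number of solutions of
$$mp-m'p'=dq,\qquad|d|\ll MN/(qY),$$
with odd $m,m'\asymp M$ and with $p,p'\in(N,16N]$. If $d=0$, then $p=p'$, and there are $O(MN/\ell)$ solutions.

Now fix $m,m'$ and $d\ne0$. The odd number $\mu=\gcd(m,m')$ must divide $d$. The solutions have the form $p=a+sm'/\mu$, $p'=a'+sm/\mu$, with $0\le s\ll N\mu/M$. These two linear forms have nonzero determinant $dq/\mu$, and their coefficients are $q^{O(1)}$. The upper bound sieve \cite[Chapter 2]{HR} therefore gives $O(N\mu(\log\ell)^2/(M\ell^2))$ solutions. There are $O(MN/(qY\mu))$ choices of $d\neq0$ and $O(M^2)$ choices of $m,m'$. The lemma follows.
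\end{proof}

\subsection{Large prime factors in short progressions}
The next lemma is an analogue, for progressions, of Ter\"av\"ainen's theorem \cite{Te} on products of three primes in almost all short intervals. Its proof follows his form of the method of Matom\"aki and Radziwi\l\l{} \cite{MR}. That method was developed for arithmetic progressions in \cite{KMT}.

\begin{lem}\label{primes}
There are absolute constants $C\ge2$ and $c_2>0$ with the following property. Let $U=q\ell^C$. For all but $O(U\ell^{-c_2})$ integers $u\in[U,2U]$, at least one of the numbers
$$u+jq,\qquad1\le j\le\ell^{6/5},$$
has a prime factor larger than $q\ell^{4/5}$.
\end{lem}

\begin{proof}
Let $h=\lceil15/\delta\rceil$, with $\delta$ as in Lemma \ref{sparse}. Put $C=2+(h+1)/10$ and $c_2=1/(10h)$.

It suffices to prove the statement for odd $u$, for any $U\in[q\ell^C,2q\ell^C]$, and with a prime factor larger than $q\ell$. Indeed, we may then treat the integers exactly divisible by $2^s\le\ell^{1/10}$ by applying this result to $q/2^s$ and $U/2^s$. Only $O(U\ell^{-1/10})$ integers remain.

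Put
$$Q_1=\ell^{1/10},\qquad Q_2=Q_1^h,\qquad N=\frac U{4Q_1Q_2}\asymp q\ell^2,\qquad T=\frac{10U}{q\ell^{6/5}}.$$
Let $P_1,P_2,P_3$ be the sums of $\chi(p)p^{-1-it}$ over the primes in $(Q_1,2Q_1]$, $(Q_2,2Q_2]$ and $(N,16N]$ respectively, and write $P_1P_2P_3=\sum_na_n\chi(n)n^{-1-it}$. If $a_n\ne0$, then $n$ is odd and has a prime factor larger than $q\ell$. For odd $a$, define
$$S(z,a)=\sum_{\substack{z<n\le ze^{1/T}\\ n\equiv a\ (\mathrm{mod}\ q)}}\frac{a_n}n,\qquad S(z)=\frac1{\varphi(q)}\sum_{z<n\le ze^{1/T}}\frac{a_n}n.$$
Since $T$ is bounded by a power of $\ell$, the prime number theorem with the classical error term gives
$$S(z)\gg\frac1{qT\ell(\log\ell)^2}\qquad(U\le z\le3U).$$
By orthogonality and Plancherel's theorem,
$$\sum_{\substack{a\bmod q\\ a\text{ odd}}}\int_0^\infty|S(z,a)-S(z)|^2\frac{dz}z\ll\frac I{qT^2},\qquad
I=\sum_{\chi\ne\chi_0}\int_{-\infty}^\infty|P_1P_2P_3|^2\min\Bigl(1,\frac{T^2}{t^2}\Bigr)dt.$$
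If an odd $u\in[U,2U]$ is an exception, then $S(z,u)=0$ for $u\le z<u+q$. For a given residue class these intervals are disjoint, and each has logarithmic measure $\gg q/U$. So the number of odd exceptions is $O(U\ell^2(\log\ell)^4I)$. It remains to prove that
\begin{equation}\label{goal}
I\ll\ell^{-2-1/(5h)}(\log\ell)^2.
\end{equation}

Put $T_1=T\ell^{1/20}$. Applying Lemma \ref{mean} on dyadic ranges, with $M=Q_1Q_2$, shows that the range $|t|>T_1$ contributes $O(\ell^{-21/10}(\log\ell)^2)$ to $I$. For $M=Q_2$ and $Y=T_1$ we have $qY/(MN\ell)\asymp\ell^{-41/20}$, so that the bound of Lemma \ref{mean} is $O(\ell^{-2}(\log\ell)^2)$. We divide the pairs $(\chi,t)$ with $|t|\le T_1$ into three classes.

The first class consists of the pairs with $|P_1|\le Q_1^{-1/h}$. By Lemma \ref{mean} applied to $P_2P_3$, it contributes $O(Q_1^{-2/h}\ell^{-2}(\log\ell)^2)$.

The second class consists of the pairs with $|P_1|>Q_1^{-1/h}$ and $|P_2|\le Q_1^{-2}$. Here $|P_1P_2|\le Q_1^{-1}|P_1|^h$. By Lemma \ref{mean} applied to $P_1^hP_3$, it contributes $O(Q_1^{-2}\ell^{-2}(\log\ell)^2)$.

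In the third class, $|P_2|>Q_2^{-2/h}$. Fix $t$, let $\cS$ be the set of nonprincipal characters satisfying this inequality, and let $k=\lfloor\ell/\log(2Q_2)\rfloor$. Since $(2Q_2)^k\le q$, orthogonality gives
$$\#\cS\cdot Q_2^{-4k/h}\le\sum_\chi|P_2|^{2k}\le q\,k!\Bigl(\sum_{p>Q_2}p^{-2}\Bigr)^k\le q\,k^kQ_2^{-k}.$$
Now $Q_2^k=q^{1+o(1)}$ and $k^k\le\ell^k\le q^{10/h}$. Hence $\#\cS\le q^{15/h}\le q^\delta$. We apply Lemma \ref{sparse}, partial summation and Minkowski's inequality, noting that higher prime powers contribute $O(\sqrt y)$ to $\psi(y,\chi)$. This gives
$$\sum_{\chi\in\cS}|P_3|^2\ll_DT_1^2\ell^{-2D}.$$
Since $|P_1P_2|\le1$, the third class contributes $O_D(T_1^3\ell^{-2D})$, which is $O(\ell^{-3})$ for a suitable $D$. This proves (\ref{goal}).
\end{proof}

\section{Proof of Proposition \ref{key}}

We keep the notation of Definition \ref{family}. Let $q$ be the power of $2$ with $K\cL^{-2/3}\le q<2K\cL^{-2/3}$, so that $\ell=\log q\sim\cL$. Put
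$$J=\lfloor\ell^{6/5}\rfloor,\qquad B=\lceil K\cL^{1/40}\rceil,\qquad R=\lceil K\cL^{-1/20}\rceil,$$
and let $S$ be the least integer with $2^Sq\ge2B$. Then $2^S\asymp\cL^{2/3+1/40}$.

The interval $[U,2U]$ of Lemma \ref{primes} contains $\gg U/A$ disjoint intervals of the form $[j_0q-A,\,j_0q-1]$ with $j_0$ an integer. Choose one that contains only $O(A\ell^{-c_2})$ exceptions. Then $j_0\asymp\ell^C$. Call $i\in[1,A]$ \emph{good} if
\begin{equation}\label{good}
jq-i\ \text{ has a prime factor larger than $A$ for some }\ j_0<j\le j_0+J.
\end{equation}
Since $A\le q\ell^{4/5}$, all but $O(A\ell^{-c_2})$ indices are good. From now on, $j$ and $j'$ range over $(j_0,j_0+2J]$.

\subsection{The additional exponents}
Let $\gm$ consist of
\begin{itemize}
\item one part equal to $j_0q$;
\item $2Jq$ parts equal to $q-1$;
\item $t_s$ parts equal to $2^sq$, for each $0\le s<S$.
\end{itemize}
The integers $t_s\in[0,R)$ will be chosen later. For any choice, $\gm$ has at most $K\cL$ parts, and
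$$|\gm|\ll j_0q+Jq^2+RB\ll K^2\cL^{-1/40}.$$

Put $Q=(j_0+2J)q-1$, and apply Lemma \ref{series} to $\al\cup\gm$. The terms with $k<j_0q$ vanish. If $k\not\equiv-1\pmod q$, then $\binom k{q-1}$ is even by Lucas's theorem, and so the $k$th term is divisible by $2^Q$. The same holds for all terms with $k>Q$. Therefore
\begin{equation}\label{trunc}
g(\al\cup\gm)\equiv\pm\sum_j2^{jq-2}\,\Pi_{\gm}(jq-1)\,\Pi_{\al}(jq-1)\pmod{2^Q}.
\end{equation}
For $\al\in\cA$ we have
\begin{equation}\label{product}
\Pi_{\al}(jq-1)=\prod_{i=1}^A\left(\frac{jq-i}i\right)^{e_i(\al)}.
\end{equation}

\subsection{Removing the small primes}
Let $y=K\cL^{-3}$. The exponent of any prime in (\ref{product}) is at most $K^3$. By the pigeonhole principle, there is a set $\cB\subseteq\cA$ on which the exponent of $p$ in $\Pi_{\al}(jq-1)$ is constant for each $j$ and each $p\le y$, and which satisfies
\begin{equation}\label{subset}
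\log\#\cB\ge\log\#\cA-O(Jy\cL)=\log\#\cA-O(K\cL^{-4/5}).
\end{equation}
Fix $\bt\in\cB$, and let $\al$ be a uniformly random element of $\cB$. Write $m^*$ for the largest divisor of $m$ that has no prime factor up to $y$. Then
\begin{equation}\label{Xj}
X_j:=\frac{\Pi_{\al}(jq-1)}{\Pi_{\bt}(jq-1)}=\prod_{i=1}^A\rho_{ij}^{\,e_i(\al)-e_i(\bt)},\qquad\text{where }\ \rho_{ij}=\frac{(jq-i)^*}{i^*}.
\end{equation}
The $\rho_{ij}$ and $X_j$ are units of $\Z_2$. Since $\prod_{i\le A}(jq-i)=A!\binom{jq-1}A$, we have
\begin{equation}\label{height}
\sum_{i=1}^A\log\bigl((jq-i)^*\,i^*\bigr)\le A\log\frac{ejq}A+2A\sum_{y<p\le A}\frac{\log p}{p-1}\ll K(\log\cL)^2.
\end{equation}

This has two consequences. First, by Lemma \ref{shape}(b), the quotient of two values of $X_j$ is a ratio of two positive odd integers whose logarithms are $O(w^2K(\log\cL)^2)=o(B)$. Both integers are less than $2^B$. Hence
\begin{equation}\label{determined}
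X_j\ \text{ is determined by its residue modulo }2^B.
\end{equation}
Second, each $i$ with $\rho_{ij}\ne1$ contributes at least $\log y$ to (\ref{height}). So for each $j$ there are only $O(K(\log\cL)^2/\cL)$ such indices.

Write $X_j=\sum_{u\ge0}\xi_{j,u}2^u$ in binary, and put
$$\sigma_{j,u}=\Ent(\xi_{j,u}\mid\xi_{j,0},\dots,\xi_{j,u-1}),\qquad E_j=\{u:\sigma_{j,u}\ge\cL^{-2}\}.$$
By (\ref{determined}), $\sigma_{j,u}=0$ for $u\ge B$. Thus $E_j\subseteq[0,B)$, and
\begin{equation}\label{inactive}
\sum_j\sum_{u\notin E_j}\sigma_{j,u}\le2JB\cL^{-2}\ll K\cL^{-1/20}.
\end{equation}
Lemma \ref{digits}, with $b=w^2$ and $k=\lceil\cL^4\rceil$, gives
\begin{equation}\label{active}
\#E_j\ll K(\log\cL)^3/\cL.
\end{equation}
Note that $\cB$, the $X_j$ and the sets $E_j$ do not depend on the $t_s$.

\subsection{Choosing the multiplicities}
Let
$$M_j=2^{jq-2}\,\Pi_{\gm}(jq-1)\,\Pi_{\bt}(jq-1).$$
This is a positive integer, because all parts of $\bt$ and $\gm$ are at most $j_0q$. Let $v_j$ be the exponent of $2$ in $M_j$.

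By Kummer's theorem, the exponent of $2$ in $\binom{jq-1}a$ is the number of borrows when $a$ is subtracted from $jq-1$ in base $2$. The last $\log_2q$ digits of $jq-1$ are all $1$. So this exponent is $O(\log\cL)$, and it is zero when $a=q-1$. The partition $\bt\cup\gm$ has $O(K\log\cL)$ parts different from $q-1$. Consequently
\begin{equation}\label{vj}
jq-2\le v_j\le jq-2+B.
\end{equation}

We claim that the $t_s$ can be chosen so that
\begin{equation}\label{overlap}
Z:=\sum_{j<j'}\#\bigl((v_j+E_j)\cap(v_{j'}+E_{j'})\bigr)\ll K\cL^{-1/20}.
\end{equation}
As in the isolation lemma of \cite{MVV}, we choose them independently and uniformly at random. By (\ref{vj}), a pair $j<j'$ can contribute to $Z$ only if $j'-j<2B/q\le2^S$. In that case, the binary expansions of $jq-1$ and $j'q-1$ differ in the digit of weight $2^sq$ for some $0\le s<S$. By Lucas's theorem, exactly one of
$$\binom{jq-1}{2^sq},\qquad\binom{j'q-1}{2^sq}$$
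is odd. When the other multiplicities are fixed, $v_j-v_{j'}$ is therefore a nonconstant linear function of $t_s$. It takes any given value with probability at most $1/R$. By (\ref{active}), the mean value of $Z$ is
$$\ll\frac{J\,2^S}R\cdot\frac{K^2(\log\cL)^6}{\cL^2}\ll K\cL^{\frac65+\frac23+\frac1{40}+\frac1{20}-2}(\log\cL)^6=K\cL^{-7/120}(\log\cL)^6.$$
This proves the claim. We fix a choice satisfying (\ref{overlap}).

\subsection{Recovering the partition}
Let $Y$ be the residue of $\sum_jM_jX_j$ modulo $2^Q$. By (\ref{trunc}), $Y\equiv\pm g(\al\cup\gm)$. Since $Y$ is a function of $\al$,
\begin{equation}\label{count}
1+\log_2\#\{g(\al\cup\gm):\al\in\cB\}\ge\Ent(Y)=\log_2\#\cB-\Ent(\al\mid Y).
\end{equation}
We must show that $\Ent(\al\mid Y)$ is small.

For $0\le m\le Q$, let $\cD_m$ be the list of all digits $\xi_{j,u}$ with $v_j+u<m$. The list $\cD_0$ is empty. For $m<Q$ we have
$$Y\equiv\sum_j\sum_{u<m-v_j}M_j2^u\xi_{j,u}+2^m\sum_{j:\,v_j\le m}\xi_{j,m-v_j}\pmod{2^{m+1}}.$$
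So $Y$ and $\cD_m$ determine the parity of the sum of the new digits in $\cD_{m+1}$. Any one of the new digits is then determined by the others.

Let $\nu_m$ be the number of $j$ with $m\in v_j+E_j$. If $\nu_m\ge1$, we omit one of the corresponding digits. The list $\cD_m$ contains all digits of $X_j$ below $\xi_{j,m-v_j}$, so each remaining digit has conditional entropy at most $\sigma_{j,m-v_j}\le1$. Hence
$$\Ent(\cD_{m+1}\mid\cD_m,Y)\le\binom{\nu_m}2+\sum_{\substack{j:\,v_j\le m\\ m-v_j\notin E_j}}\sigma_{j,m-v_j}.$$
Summing over $m$, and using (\ref{inactive}) and (\ref{overlap}), we obtain
\begin{equation}\label{loss}
\Ent(\cD_Q\mid Y)\ll K\cL^{-1/20}.
\end{equation}

If $j\le j_0+J$, then $v_j+B\le Q$, by (\ref{vj}) and the inequality $Jq\ge2B$. By (\ref{determined}), the list $\cD_Q$ thus determines the rational numbers $X_j$ for all $j\le j_0+J$.

Let $i$ be good, and choose $j\le j_0+J$ and a prime $p>A$ dividing $jq-i$, as in (\ref{good}). This prime divides none of $1,\dots,A$, and it divides no $jq-i'$ with $1\le i'\le A$ and $i'\ne i$. By (\ref{Xj}), the exponent of $p$ in $X_j$ is a fixed positive multiple of $e_i(\al)-e_i(\bt)$. So $\cD_Q$ determines $e_i(\al)$ for every good $i$.

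For each other index $i\le A$, Lemma \ref{shape}(b) leaves at most $2w^2+1$ possibilities for $e_i(\al)$. The numbers $e_i(\al)$ determine $\al$, and so
$$\Ent(\al\mid\cD_Q)\ll A\ell^{-c_2}\log w\ll K\cL^{-c_2/2}.$$
With (\ref{loss}), this gives $\Ent(\al\mid Y)\ll K\cL^{-c}$. Proposition \ref{key} now follows from (\ref{subset}) and (\ref{count}). \qed

\section{Concluding remarks}

The order of the factors enters the lower bound mainly through Lemma \ref{series}. The Dirichlet series of $g$ is $1/(2-\zeta(s))$, and the powers of $2$ that it produces give a $2$-adically convergent series whose terms factor over the exponents of $n$. The corresponding expansion for $f$ generalizes Dobi\'nski's formula for the Bell numbers, and has factorials in its denominators (compare \cite[Section 3]{BS}). We know of no prime for which a few of its terms can be isolated in the same way. Our argument therefore gives no lower bound to match (\ref{BSbound}).

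Different partitions can give the same value of $g$, as $g(16)=g(12)=8$ shows. By Theorem \ref{main} and (\ref{upper}), the number of values up to $x$ is nevertheless
$$\#\G(x)=\bigl(\#\{\al:g(\al)\le x\}\bigr)^{1-o(1)}.$$
It would be interesting to know whether $\#\G(x)\sim\#\{\al:g(\al)\le x\}$.

\begin{thebibliography}{99}

\bibitem{BL} R. Balasubramanian and F. Luca, \emph{On the number of factorizations of an integer}, Integers \textbf{11} (2011), 139--143.

\bibitem{BS} R. Balasubramanian and P. Srivastav, \emph{On the number of factorizations of an integer}, arXiv:1609.08602.

\bibitem{BSh} W. D. Banks and I. E. Shparlinski, \emph{Bounds on short character sums and $L$-functions for characters with a smooth modulus}, arXiv:1605.07553.

\bibitem{CEP} E. R. Canfield, P. Erd\H{o}s and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory \textbf{17} (1983), 1--28.

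\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{Ga} P. X. Gallagher, \emph{Primes in progressions to prime-power modulus}, Invent. Math. \textbf{16} (1972), 191--201.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

\bibitem{Iw} H. Iwaniec, \emph{On zeros of Dirichlet's $L$ series}, Invent. Math. \textbf{23} (1974), 97--104.

\bibitem{Ka} L. Kalm\'ar, \emph{A ``factorisatio numerorum'' probl\'em\'aj\'ar\'ol}, Mat. Fiz. Lapok \textbf{38} (1931), 1--15.

\bibitem{KL} M. Klazar and F. Luca, \emph{On the maximal order of numbers in the ``factorisatio numerorum'' problem}, J. Number Theory \textbf{124} (2007), 470--490.

\bibitem{KMT} O. Klurman, A. P. Mangerel and J. Ter\"av\"ainen, \emph{Multiplicative functions in short arithmetic progressions}, arXiv:1909.12280.

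\bibitem{LMS} F. Luca, A. Mukhopadhyay and K. Srinivas, \emph{On the Oppenheim's ``factorisatio numerorum'' function}, arXiv:0807.0986.

\bibitem{Mac} P. A. MacMahon, \emph{Memoir on the theory of the compositions of numbers}, Philos. Trans. Roy. Soc. London A \textbf{184} (1893), 835--901.

\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. \textbf{183} (2016), 1015--1056.

\bibitem{MVV} K. Mulmuley, U. V. Vazirani and V. V. Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica \textbf{7} (1987), 105--113.

\bibitem{Te} J. Ter\"av\"ainen, \emph{Almost primes in almost all short intervals}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 247--281.

\bibitem{Ve} A. M. Vershik, \emph{Statistical mechanics of combinatorial partitions, and their limit shapes}, Funct. Anal. Appl. \textbf{30} (1996), 90--105.

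\end{thebibliography}

\end{document}
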